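\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\title[Dynamical Mordell--Lang for skew products]{The Dynamical Mordell--Lang Conjecture for skew products with split fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

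\begin{document}

\begin{abstract}
We prove the dynamical Mordell--Lang conjecture over $\CC$ for the rational maps
$(t,y_1,\dots,y_n)\mapsto(f(t),g_1(t,y_1),\dots,g_n(t,y_n))$
of a product of curves $\PP^1\times C_1\times\cdots\times C_n$, whenever $f$ is not postcritically finite and $\deg f>\deg_{y_l}g_l\ge1$ for all $l$. The subvariety and the starting point are arbitrary. This extends Zhang's theorem on split maps to split maps whose coefficients move along an orbit. We also reduce the conjecture for a large class of skew products with arbitrary fibers to the conjecture on their periodic fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Faltings and Vojta describe how a subvariety of a semiabelian variety meets a finitely generated group. Ghioca and Tucker \cite{GT09} proposed an analogue for orbits. We state it for rational maps, as in \cite{Xie23}, and count a single integer as an arithmetic progression.

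\begin{conjecture}[DML]
Let $F$ be a rational self-map of a complex quasi-projective variety, $x$ a point whose orbit is well defined, and $V$ a closed subvariety. Then the return set $\{m\in\mathbb N:F^m(x)\in V\}$ is a finite union of arithmetic progressions.
\end{conjecture}

The conjecture holds for \'etale endomorphisms \cite{BGT10}, and for all endomorphisms of $\Aff^2_\CC$ by work of Xie (\cite{Xie17}, \cite[Theorem 3.2]{Xie23}). Yang and Zheng \cite{YZ26} treat curves under certain regular endomorphisms of affine space. See \cite{BGT16,Xie23} for surveys.

For split maps, after partial results such as \cite{BGKT12,XYZ26}, Zhang \cite{Zha26} proved that DML holds for every product $f_1\times\cdots\times f_n$ of endomorphisms of complex curves. Less is known when the coordinates interact. Ghioca and Xie \cite{GX20} proved DML for $(t,y)\mapsto(f(t),A(t)y)$, where $\deg f\ge2$ and the fiber maps are linear. Xie and Yang \cite[Theorem 1.8]{XY25} showed that DML passes from a surjective endomorphism $g$ of a projective variety to the direct product $f\times g$, if $f$ is a map of a curve whose degree exceeds the first dynamical degree of $g$.

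Here the fiber maps are nonlinear and also depend on the base point. Recall that $f$ is \emph{postcritically finite} (PCF) if all its critical points are preperiodic. Our main result is the following.

\begin{theorem}\label{main}
Let $C_1,\dots,C_n$ be smooth projective curves over $\CC$, and let $g_l:\PP^1\times C_l\dashrightarrow C_l$ be rational maps of degree $e_l\ge1$ in the second variable. Let $f\in\CC(t)$ be a rational function that is not PCF, with $\deg f>\max_le_l$. Then DML holds for
\[
F(t,y_1,\dots,y_n)=\bigl(f(t),g_1(t,y_1),\dots,g_n(t,y_n)\bigr).
\]
\end{theorem}

For example, DML holds for $(t^3+1,\,y_1^2+a_1(t),\dots,y_n^2+a_n(t))$ with arbitrary $a_l\in\CC(t)$. When the $g_l$ do not depend on $t$, the statement is Zhang's theorem, up to the usual reduction to nonconstant maps of smooth projective curves. We use that theorem on the periodic fibers of $F$. PCF bases and the range $\deg f\le\max e_l$ are not covered here.

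The method also applies to other fibers. Let $Y\subseteq\PP^N$ be an irreducible quasi-projective variety of dimension $n\ge1$, and let $U\subseteq\PP^1$ be a dense open set.

\begin{definition}\label{setting}
A morphism $g:U\times Y\to Y$ is a \emph{finite family of degree at most $e$} if
\begin{enumerate}
\item $(t,y)\mapsto(t,g(t,y))$ is a finite self-map of $U\times Y$;
\item there are finitely many $(N+1)$-tuples of forms of some bidegree $(a,e)$ on $\PP^1\times\PP^N$, each representing $g$ wherever it is nonzero on $U\times Y$, such that at every point of $U\times Y$ one of them is nonzero.
\end{enumerate}
Put $F(t,y)=(f(t),g(t,y))$. An orbit $x_m=(t_m,y_m)$ of $F$ is \emph{wandering} if the $t_m$ are distinct and lie in $U$. If $\beta$ belongs to a cycle of $f$ of length $\ell$ contained in $U$, the restriction of $F^\ell$ to $\{\beta\}\times Y$ is a \emph{return map} of that cycle.
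\end{definition}

\begin{theorem}\label{general}
Let $g$ be a finite family of degree at most $e$, and let $\deg f>e^{n}$. Suppose that $U$ contains a two-sided $f$-orbit through a critical point that is not preperiodic. If DML holds for the return maps of infinitely many cycles in $U$, then DML holds for every wandering orbit of $F$.
\end{theorem}

The hypothesis on $U$ is automatic when $U=\Aff^1$ and $f$ is a polynomial that is not PCF. Both theorems rest on the following geometric statement.

\begin{proposition}\label{key}
Let $F$ be as in Theorem \ref{general}, or the second iterate of a map as in Theorem \ref{main}. Let $V$ be an irreducible subvariety of positive dimension in which the points of a wandering orbit are dense. Then there are $k\ge0$ and a subvariety $V_k$ with the same property and with $F^k(V_k)=V$, whose general point lies on a subvariety $W\subseteq V_k$ that dominates $\PP^1$ and satisfies $\sup_i\deg F^i(W)<\infty$.
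\end{proposition}

As in \cite{Xie17,Pak26}, we follow $V$ backwards. For curves one can then use the theorems of Siegel or Faltings, which are not available in higher dimension. In their place we show, by an argument of Castelnuovo type, that the backward iterates of $V$ are covered by curves whose genus is small compared with their degree over the original base. The ramification of $f$ then produces foliations of positive slope. Their leaves are algebraic of bounded degree, by the method of Bogomolov--McQuillan, Bost and Campana--P\u aun \cite{BM16,Bos01,CP19}.

Theorem \ref{general} has the following consequences, which do not use \cite{Zha26}.

\begin{corollary}\label{three}
Let $F=(f(t),g(t,y_1,y_2))$ be a polynomial endomorphism of $\Aff^3_\CC$ such that $(t,y)\mapsto(t,g(t,y))$ is finite. If $f$ is not PCF and $\deg f>(\deg_yg)^2$, then DML holds for $F$.
\end{corollary}

\begin{corollary}\label{triangular}
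Let $p_1,\dots,p_n$ be distinct primes, and let
\[
F_i=x_i^{d_i}+P_i(x_1,\dots,x_{i-1})+1/p_i,\qquad d_i\ge2,
\]
where the $P_i$ are polynomials with integer coefficients. If $d_i>(\max_{l>i}\deg F_l)^{n-i}$ for all $i<n$, then DML holds for $(F_1,\dots,F_n)$ on $\Aff^n_\CC$.
\end{corollary}

\section{Foliations associated to pre-images of a subvariety}\label{sec2}

This section gives a criterion for the conclusion of Proposition \ref{key}. Our references are \cite{Mor00} for heights and \cite{GKP16,CP19} for slopes. In Sections \ref{sec2} and \ref{sec3}, $F$ is as in Definition \ref{setting}, $d=\deg f>e$, and $x_m=(t_m,y_m)$ is a fixed wandering orbit.

\subsection{Heights and towers}

Let $\mathbf k\subset\CC$ be a finitely generated field of definition of $Y$, $F$ and $x_0$, and let $h\ge0$ be Moriwaki's height on projective spaces over $\overline{\mathbf k}$. It satisfies the usual properties of the height machine and the Northcott property. Hence $h(t_m)=cd^m+O(1)$ with $c>0$. On $U\times Y$ we have
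\begin{equation}\label{hg}
h(g(t,y))\le e\,h(y)+a\,h(t)+O(1).
\end{equation}
Since $e<d$, there is an integer $A$ with
\begin{equation}\label{slow}
h(y_m)\le A\,h(t_m)+O(1).
\end{equation}

Subvarieties will be irreducible and closed in $\PP^1\times\overline Y$, and degrees are taken in the Segre embedding. A subvariety $W$ is \emph{horizontal} if it dominates $\PP^1$ and meets $\PP^1\times Y$. We then write $F(W)$ for the closure of its image. This is horizontal of the same dimension, and $\deg F(W)/\deg W$ is bounded in terms of $F$. A horizontal $W$ is \emph{bounded} if $\sup_i\deg F^i(W)<\infty$. A subvariety of positive dimension is \emph{recurrent} if the $x_m$ lying on it are dense in it. Recurrent subvarieties are horizontal and defined over $\mathbf k$.

Let $V_0$ be recurrent, of dimension $r+1$. Given a recurrent $V_k$, the closure of $\{x_{m-1}:x_m\in V_k\}$ has a recurrent component $V_{k+1}$ with $F(V_{k+1})=V_k$. Choose any projective resolution $X_0\to V_0$. Inductively, let $X_{k+1}$ be the functorial resolution of the normalization of the closure of the graph of $V_{k+1}\dashrightarrow X_k$. We call these data a \emph{tower} over $V_0$. There are morphisms
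\[
\pi_k:X_k\to\PP^1,\qquad \psi:X_K\to X_k\quad(K\ge k),\qquad \pi_k\circ\psi=f^{K-k}\circ\pi_K .
\]
On each $X_K$, let $\Phi$ and $L$ be the pull-backs of the hyperplane classes of $\PP^1$ and $\PP^N$, and put $\delta_K=L^r\cdot\Phi\ge1$. Let $\Gamma_K\subseteq X_K$ be the smooth curve cut out by $r$ general hyperplanes of $\PP^N$. It has degree $\delta_K$ over $\PP^1$. The letter $C$ denotes constants independent of $K$.

\subsection{Curves of small genus}

We need a classical interpolation bound.

\begin{lemma}\label{interp}
Let $z_1,\dots,z_\delta\in\CC^N$ be distinct isolated common zeros of polynomials of degree at most $D$. Then every function on $\{z_1,\dots,z_\delta\}$ is the restriction of a polynomial of degree at most $ND$.
\end{lemma}

\begin{proof}
The $z_i$ are isolated zeros of a tuple $P=(P_1,\dots,P_N)$ of general linear combinations of the polynomials. Write $P_i(x)-P_i(z)=\sum_ja_{ij}(x,z)(x_j-z_j)$ with $\deg a_{ij}<D$, and put $\Delta=\det(a_{ij})$. Then $\Delta(z,z)$ is the Jacobian of $P$, and $\Delta(x,z)=0$ if $P(x)=P(z)$ and $x\ne z$. For a small regular value $w$ of $P$, put
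\[
Q_w(x)=\sum_{P(z)=w,\ z\text{ near }z_1}\frac{\Delta(x,z)}{\Delta(z,z)} .
\]
This equals $1$ at the points of $P^{-1}(w)$ near $z_1$ and $0$ at the others. By continuity of the Grothendieck residue \cite[Chapter 5.1]{GH78}, $Q_w$ tends to a polynomial $Q$ as $w\to0$. Each $z_i$ is a limit of points of $P^{-1}(w)$. So $Q(z_1)=1$ and $Q(z_i)=0$ for $i>1$.
\end{proof}

\begin{lemma}\label{genus}
Let $\gamma_K$ be the sum of $\max(0,2\,\mathrm{genus}-2)$ over the components of $\Gamma_K$. Then
\[
L\cdot\Gamma_K\le C\delta_K,\qquad \delta_K\le Ce^{(n-r)K},\qquad\gamma_K\le Ce^K\delta_K .
\]
The map $\pi_K|_{\Gamma_K}$ is finite, and its ramification divisor has degree at most $Ce^K\delta_K$.
\end{lemma}

\begin{proof}
If $L^{r+1}>(r+1)(A+1)\delta_K$, then $L-(A+1)\Phi$ is big on $V_K$ by Siu's inequality \cite[Theorem 2.2.15]{Laz04}. Then $h(y)\ge(A+1)h(t)-O(1)$ on a dense open subset of $V_K$, contrary to \eqref{slow}. This proves the first bound.

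Fix a general $t$, and substitute all $K$-fold compositions of the tuples representing $g$ into equations of $V_0$. We get forms in $y$ of degree at most $D=Ce^K$ whose zeros in $Y$ form the fiber of $F^{-K}(V_0)$ over $t$. This fiber has dimension $r$. So the fiber of $V_K$ is a union of components of the zero set in $\overline Y$, and B\'ezout's inequality gives the second bound.

If the image of $V_K$ in $\PP^N$ has dimension $r$, then $V_K$ is a product and $\Gamma_K$ is a disjoint union of sections, so the remaining claims are clear. Otherwise $\Gamma_K$ is irreducible by Bertini's theorem. Its fiber over a general $t$ consists of $\delta_K$ distinct points of $\PP^N$, which are isolated zeros of forms of degree at most $D$. By Lemma \ref{interp}, the bundle $\pi_{K*}\cO_{\Gamma_K}(ND\,L)$ on $\PP^1$ is generically generated by global sections. It is therefore a sum of line bundles of nonnegative degree, and its Euler characteristic is positive:
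\[
ND\,(L\cdot\Gamma_K)+1-\mathrm{genus}(\Gamma_K)>0 .
\]
This bounds $\gamma_K$, and the Riemann--Hurwitz formula bounds the ramification.
\end{proof}

\begin{lemma}\label{forms}
Let $\cN$ be a line bundle on $X_K$ and $\omega:\cN\to\Omega^q_{X_K}$ a nonzero map, with $q\ge1$. If $\omega$ vanishes at $\nu$ points of a general $\Gamma_K$, then $\cN\cdot\Gamma_K+\nu\le\gamma_K$.
\end{lemma}

\begin{proof}
The conormal bundle of $\Gamma_K$ is $\cO(-L)^{\oplus r}$. So $\Omega^q_{X_K}|_{\Gamma_K}$ is filtered by subbundles with quotients $\cO(-qL)$ and $\Omega_{\Gamma_K}((1-q)L)$. On each component of $\Gamma_K$, the map $\omega$ induces a nonzero map to one of these quotients, vanishing wherever $\omega$ does. Compare degrees and sum over the components.
\end{proof}

\subsection{Foliations of positive slope}

A real curve class $\theta$ on a smooth projective variety is \emph{movable} if it is nonnegative on effective divisors. It defines the slope $\mu=c_1\cdot\theta/\mathrm{rank}$ of a torsion-free sheaf. We use the following facts from \cite{GKP16} and \cite[Theorem 1.1 and Section 2]{CP19}.
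\begin{itemize}
\item Harder--Narasimhan filtrations exist, and there is no nonzero map $\mathcal E\to\mathcal E'$ if $\mu_{\min}(\mathcal E)>\mu_{\max}(\mathcal E')$.
\item Both $\mu_{\min}$ and $\mu_{\max}$ are additive on reflexive tensor products.
\item A foliation with $\mu_{\min}>0$ is algebraic: the closures of its general leaves are the general fibers of a dominant rational map.
\end{itemize}

Consider the movable classes $\theta_{k,K}=\psi_*\Gamma_K/(d^{K-k}\delta_K)$ on $X_k$. We have $\Phi\cdot\theta_{k,K}=1$, and Definition \ref{setting}(2) gives $d\,(L\cdot\theta_{k,K})\le e\,(L\cdot\theta_{k+1,K})+a$. By Lemma \ref{genus}, $(L+\Phi)\cdot\theta_{k,K}\le A_1$ for a constant $A_1$ independent of $k$ and $K$. Since $L+\Phi$ is big, for fixed $k$ these classes lie in a compact set. Along a diagonal subsequence of $K$ they converge to movable classes $\theta_k$ with
\[
\Phi\cdot\theta_k=1,\qquad(L+\Phi)\cdot\theta_k\le A_1,\qquad\psi_*\theta_{k+1}=d\,\theta_k .
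\]
Slopes on $X_k$ refer to $\theta_k$. Since $e<d$, we have $\gamma_K/(d^{K-k}\delta_K)\to0$. Applying Lemma \ref{forms} to the pull-back of the determinant of a subsheaf of $\Omega_{X_k}$, we get
\begin{equation}\label{nonpos}
\mu_{\max}(\Omega_{X_k})\le0 .
\end{equation}

For $\tau>0$, let $\cF_k(\tau)\subseteq T_{X_k}$ be the part of the Harder--Narasimhan filtration with slopes at least $\tau$. If its corank $q$ is positive, it is the kernel of contraction with a twisted form
\begin{equation}\label{conormal}
\omega:\cN\to\Omega^q_{X_k},\qquad\cN=\det(T_{X_k}/\cF_k(\tau))^{\vee},\qquad\cN\cdot\theta_k>-q\tau .
\end{equation}

\begin{lemma}\label{leaves}
Put $\lambda=1/(d(r+1))$.
\begin{enumerate}
\item If $\cF_k(\tau)$ has rank $s\ge1$, it is an algebraic foliation. The closure in $V_k$ of a general leaf has degree at most $2(2A_1/\tau)^s$.
\item At the generic point, $d\psi$ maps $\cF_{k+1}(\tau)$ into $\cF_k(\lambda\tau)$.
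\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\cF=\cF_k(\tau)$. The Lie bracket $\bigwedge^2\cF\to T_{X_k}/\cF$ vanishes for slope reasons. So $\cF$ is a foliation, and it is algebraic.

Work on the open set where $\cF$ is a subbundle, whose complement has codimension at least two. Let $\cK_0$ be the trivial bundle whose fiber is the space of forms of bidegree $(M,M)$. Let $\cK_j\subseteq\cK_0$ be the kernel of evaluation on $(j-1)$-jets along the leaves. The quotient $\cK_j/\cK_{j+1}$, of rank $\rho_j$ say, embeds in $\mathrm{Sym}^j\cF^\vee\otimes\cO(M(L+\Phi))$. Its degree is therefore at most $\rho_j(MA_1-j\tau)$. Quotients of $\cK_0$ have nonnegative degree, so $\sum_j\rho_j(MA_1-j\tau)\ge0$. Thus the indices $j\le2MA_1/\tau$ contribute at least half of $\sum_j\rho_j$, and
\[
\sum_j\rho_j\le2\binom{\lfloor2MA_1/\tau\rfloor+s}{s}.
\]
The left side is the value at $M$ of the Hilbert function of the closure of a very general leaf. Let $M\to\infty$.

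(2) We may assume that $\cF_k(\lambda\tau)$ has corank $q>0$. Let $\omega$ and $\cN$ be as in \eqref{conormal} for this sheaf. Contraction with $\psi^*\omega$ is a map
$\cF_{k+1}(\tau)\otimes\psi^*\cN\to\Omega^{q-1}_{X_{k+1}}$.
Its source has $\mu_{\min}>\tau-dq\lambda\tau\ge0$, and its target has $\mu_{\max}\le0$ by \eqref{nonpos}. So it is zero.
\end{proof}

\subsection{Bounded subvarieties}

Let $\cC$ be the projective Chow variety of effective $s$-cycles of degree at most $B$ in $\PP^1\times\overline Y$. For $\ell\ge1$, put $O_\ell=\bigl(\bigcap_{0\le i<\ell}f^{-i}U\bigr)\times Y$ and
\[
R_\ell=\{(W,W')\in\cC\times\cC:F^\ell(|W|\cap O_\ell)\subseteq|W'|\}.
\]
This set is constructible. It is closed in the classical topology, because supports of cycles vary continuously and $O_\ell$ is open. Hence $R_\ell$ is Zariski closed. Suppose that $W=W_0$ is a horizontal subvariety and that $(W_i,W_{i+1})\in R_\ell$ for all $i\ge0$. Then $F^{i\ell}(W)$ is a component of $W_i$. So $W$ is bounded, with a bound depending only on $B$, $\ell$ and $F$.

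\begin{lemma}\label{persist}
For every $B$ there is $J$ such that every horizontal $W$ with $\deg F^i(W)\le B$ for $0\le i\le J$ is bounded.
\end{lemma}

\begin{proof}
For each $s$, the closed sets $\cC_0=\cC$ and $\cC_{i+1}=\mathrm{pr}_1(R_1\cap(\cC\times\cC_i))$ decrease. Choose $J$ with $\cC_J=\cC_{J+1}$ for all $s$. Then $W\in\cC_J$, and every element of $\cC_J$ starts an infinite $R_1$-chain.
\end{proof}

\begin{definition}\label{positive}
A tower is \emph{positive} if there is $\kappa>0$ such that the following holds for all $k$ in a set of positive upper density. For all large $K$, a general $\Gamma_K$ contains at least $\kappa d^{K-k}\delta_K$ points $z$ such that $\pi_K(z)$ is critical for $f^{K-k}$ and $\pi_k$ is smooth at $\psi(z)$.
\end{definition}

\begin{proposition}\label{cover}
In a positive tower, some $V_k$ admits a dominant rational map whose general fibers are bounded horizontal subvarieties, with a common bound.
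\end{proposition}

\begin{proof}
Call $\cF_k(\tau)$ \emph{vertical} if it is killed by $d\pi_k$. Suppose this holds for some $k$ as in Definition \ref{positive}, and take $\omega$ as in \eqref{conormal}. Then $\omega\wedge d\pi_k=0$, so $\omega$ is locally divisible by $d\pi_k$ wherever $\pi_k$ is smooth. At the points $z$ of the definition, $d(\pi_k\circ\psi)=0$, and so $\psi^*\omega$ vanishes there. Lemma \ref{forms} gives $\cN\cdot\theta_k\le-\kappa$ in the limit. For $\tau\le\kappa/(r+1)$ this contradicts \eqref{conormal}.

Hence there is a largest $s\ge1$ such that, for some $\tau>0$, the set
\[
P=\{k:\cF_k(\tau)\text{ is not vertical and has rank }s\}
\]
has positive upper density. Fix $\ell\ge1$. By maximality, $\cF_k(\lambda^\ell\tau)=\cF_k(\tau)$ for all $k\in P$ outside a set of density zero. For such $k$, if $k+\ell\in P$, then $F^\ell$ maps general leaves of $\cF_{k+\ell}(\tau)$ onto general leaves of $\cF_k(\tau)$, by Lemma \ref{leaves}(2).

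We conclude by a Noetherian argument modeled on \cite{BGT15}. Take $B=2(2A_1/\tau)^s$. For $k\in P$, let $Z_k\subseteq\cC$ be the closure of the family of general leaves. Choose a minimal closed set $Z\subseteq\cC$ such that $P_Z=\{k\in P:Z_k\subseteq Z\}$ has positive upper density. By the pigeonhole principle, there is $\ell\ge1$ such that $\{k:k,k+\ell\in P_Z\}$ has positive upper density. For these $k$, apart from a set of density zero, the closed set $\mathrm{pr}_1(R_\ell\cap(Z\times Z))$ contains $Z_{k+\ell}$. By minimality this closed set is $Z$. So every element of $Z$ starts an infinite $R_\ell$-chain, and any $k\in P_Z$ will do.
\end{proof}

\section{Behavior of the forward orbit along bounded subvarieties}\label{sec3}

For a horizontal $W$ defined over $\overline{\mathbf k}$, let $\eta(W)$ be the infimum of the numbers $u$ such that the points $(t,y)\in W(\overline{\mathbf k})$ with $t$ preperiodic and $h(y)\le u$ are dense in $W$.

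\begin{lemma}\label{eta}
For every $B$ there is $C$ such that the following hold for horizontal $W,W'$ over $\overline{\mathbf k}$.
\begin{enumerate}
\item $\eta(F(W))\le e\,\eta(W)+C$.
\item If $W$ is a component of the zero set of forms of bidegree $(B,B)$ and height at most $u$, then $\eta(W)\le C(u+1)$.
\item If $\deg W,\deg W'\le B$ and a component of $W\cap W'$ lies in the fiber over $t$, then $h(t)\le C(\eta(W)+\eta(W')+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Preperiodic points have bounded height, so (1) follows from \eqref{hg}.

For the rest we use a standard fact. Let $Q,Q'$ be products of projective spaces, and let $Z\subseteq Q\times Q'$ be constructible with finite fibers over $Q$. Then $h(q')\le C(h(q)+1)$ on $Z$. Indeed, an ample class on $Q$ is big on the closure of each irreducible piece of $Z$, and one applies Noetherian induction.

In (2) we may assume that the forms are linearly independent, so their number is bounded. Choose ratios of coordinates of $y$ which, together with $t$, form a transcendence basis on $W$. Set these ratios equal to roots of unity, and set $t$ equal to a preperiodic point. The isolated solutions of the resulting systems include a dense subset of $W$, and the fact bounds their heights.

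In (3), $W$ is cut out by the forms of bidegree $(B,B)$ vanishing on it. This space of forms is defined by vanishing at boundedly many points of height at most $\eta(W)+C$. By Cramer's rule it has a basis of height at most $C(\eta(W)+1)$, and likewise for $W'$. For the zero set of a system of forms, having a component in the fiber over $t$ is a constructible condition. It holds for only finitely many $t$, so the fact applies again.
\end{proof}

\begin{proposition}\label{transfer}
Suppose that DML holds for the return maps of infinitely many cycles in $U$. Let $X$ be the closure of the orbit $(x_m)$, and suppose that every recurrent subvariety of dimension less than $\dim X$ has a positive tower. Then DML holds for this orbit.
\end{proposition}

\begin{proof}
We first show that there is no recurrent $V_0$ with $\dim V_0<\dim X$. Suppose there is one, and take $V_k$ as in Proposition \ref{cover}. For $m$ in an infinite set $S$, the point $x_m$ lies on a general fiber $W^{(m)}\subseteq V_k$ of the rational map given there.

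Among all bounded horizontal subvarieties that meet the orbit, choose one of least dimension, say $W_{m_0}\ni x_{m_0}$. Put $W_m=F^{m-m_0}(W_{m_0})\ni x_m$, and remove the $m<m_0$ from $S$. Let $B$ bound the degrees of all $W_m$ and all $F^i(W^{(m)})$. Enlarge $\mathbf k$ so that $W_{m_0}$ and the rational map are defined over it. Constants below are independent of $m$ and $i$.

\emph{Step 1: there is $i_2$ such that $W_{m+i_2}\subseteq F^{i_2}(V_k)$ for all $m\in S$.}
The fiber through $x_m$ is a component of the zero set of forms of fixed bidegree and of height $O(d^m)$. By Lemma \ref{eta}(1),(2) and $e<d$,
\[
\eta(F^i(W^{(m)}))+\eta(W_{m+i})\le Cd^me^i(i+1).
\]
On the other hand $h(t_{m+i})=cd^{m+i}+O(1)$. By Lemma \ref{eta}(3) there is $i_1$, independent of $m$, such that for $i\ge i_1$ every component of
\[
I_{m,i}=F^i(W^{(m)})\cap W_{m+i}
\]
through $x_{m+i}$ is horizontal. These components have degree at most $B^2$. Let $J$ be given by Lemma \ref{persist} for $B^2$.

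The dimension of $I_{m,i}$ at $x_{m+i}$ is nondecreasing for $i\ge i_1$, and lies between $1$ and $n+1$. So it is constant on some interval $[i,i+J]$ with $i_1\le i\le i_2:=i_1+nJ$. Let $E$ be a component of $I_{m,i}$ through $x_{m+i}$ of this dimension. For $0\le j\le J$, the image $F^j(E)$ is a component of $I_{m,i+j}$. Hence $E$ is bounded. By minimality $E=W_{m+i}$, and so $W_{m+i}\subseteq F^i(V_k)$. Now apply $F^{i_2-i}$.

\emph{Step 2: for $V'=F^{i_2}(V_k)$, the set $T=\{m\ge m_0:W_m\subseteq V'\}$ is a finite union of progressions.}
Choose more than $B\deg V'$ distinct cycles in $U$ whose return maps satisfy DML, and a point $\beta$ on each. We may assume that each fiber $W_{m_0}\cap(\{\beta\}\times Y)$ is nonempty. Let $E_\beta$ be one of its components. The sets $F^{m-m_0}(E_\beta)$ have codimension one in $W_m$ and lie in distinct fibers. By B\'ezout's inequality, $W_m\subseteq V'$ if and only if all of them lie in $V'$.

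Choose a point $z_\beta\in E_\beta(\CC)$ outside those of the countably many closed sets $E_\beta\cap F^{-i}(V')$ that are proper. Then
\[
T=\bigcap_\beta\{m\ge m_0:F^{m-m_0}(z_\beta)\in V'\}.
\]
Each set on the right is a finite union of progressions, by DML for the return maps.

\emph{Step 3: conclusion.}
By Steps 1 and 2, $x_m\in V'$ along an infinite progression. Hence $\dim X\le\dim V'=\dim V_0$, a contradiction.

So the recurrent subvarieties are exactly the components of $X$ of top dimension. The map $F$ acts on this finite set surjectively, by the construction of towers. Each of them is therefore periodic, and its return set is a finite union of progressions. For any closed $V$, the closure of $V\cap\{x_m:m\ge0\}$ is a finite union of points and recurrent subvarieties. Since the $x_m$ are distinct, the proposition follows.
\end{proof}

\section{Wandering critical points and positivity}

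Fix points $c_j\in\PP^1$, $j\in\mathbb Z$, with $f(c_j)=c_{j+1}$, where $c_0$ is critical and not preperiodic. For now they need not lie in $U$. Choose the coordinate on $\PP^1$ so that $\infty$ is not in their grand orbit. Let $\Sigma$ be the finite set consisting of $\PP^1\setminus U$ and the critical points of $f$. Call a point \emph{clear} if neither it nor any of its iterated pre-images lies in $\Sigma$.

Each $z$ in the grand orbit has a unique index $\iota\in\mathbb Z$ such that $f^i(z)=c_{\iota+i}$ for large $i$, and $f$ raises the index by one. Hence at most $|\Sigma|$ points of a given index fail to be clear. Fix $j_0\ge1$ such that all points of $\Sigma$ in the grand orbit have $|\iota|<j_0$. In particular $c_{-j_0}$ is clear.

Given a tower, a \emph{fiber divisor} of $X_k$ over $b\in\PP^1$ is a prime divisor whose image in $V_k$ has dimension $r$, lies over $b$, and meets $\PP^1\times Y$. Its \emph{multiplicity} is its coefficient in $\pi_k^*(b)$. The finiteness in Definition \ref{setting}(1) has the following consequence.
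\begin{itemize}
\item[$(*)$] Suppose $b,f(b),\dots,f^{K-k-1}(b)\in U$. A valuation of $\CC(X_K)$ centered over $b$ comes from a fiber divisor if and only if its restriction to $\CC(X_k)$ does.
\end{itemize}

\begin{lemma}\label{count}
Fix $k\ge0$ and $j\ge j_0$. For large $K$, put $A_K=f^{-(K-k-j-j_0)}(c_{-j_0})$. Every point of $A_K$ is critical for $f^{K-k}$ and is mapped by it to $c_j$. A general $\Gamma_K$ contains at least
\[
(d^{K-k-j-j_0}-Ce^K)\,\delta_K
\]
points that are general points of fiber divisors over $A_K$.
\end{lemma}

\begin{proof}
The orbit of a point of $A_K$ passes through $c_0$ before it reaches $c_j$. Since $c_{-j_0}$ is clear, $|A_K|=d^{K-k-j-j_0}$. By Lemma \ref{genus}, $\Gamma_K$ has at least $(|A_K|-Ce^K)\delta_K$ distinct points over $A_K$. The set $\overline Y\setminus Y$ is cut out by fixed forms, so at most $C\,L\cdot\Gamma_K$ of these points map into it. Finally, a general $\Gamma_K$ avoids any given closed set whose image in $\PP^N$ has dimension less than $r$.
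\end{proof}

To prove positivity, it therefore suffices to show that $\pi_k$ is smooth at the images of all but $O(e^K\delta_K)$ of these points. This must hold for one fixed $j$ and for a set of $k$ of positive upper density.

\subsection{General fibers}

\begin{lemma}\label{reduced}
Suppose $d>e^n$. There is $j\ge j_0$ such that, for $k$ in a set of positive upper density, all fiber divisors of $X_k$ over $c_j$ have multiplicity one.
\end{lemma}

\begin{proof}
Put $D(k,K)=[\CC(X_k)(\pi_K):\CC(X_k)]$. Let $n_k$ be the degree over $\CC(\pi_k)$ of its algebraic closure in $\CC(X_k)$. Then
\begin{equation}\label{D}
d^{K-k}/n_k\le D(k,K)\le d^{K-k}.
\end{equation}
Choose $J$ with $|\Sigma|\deg(\overline Y)e^{nJ}\le d^J/2$. By B\'ezout's inequality, the fibers of a composite of $J$ fiber maps have at most $\deg(\overline Y)e^{nJ}$ points. So for all $i$,
\[
d^{iJ}/n_0\le[\CC(X_{iJ}):\CC(X_0)]\le\prod_{0\le l<i}\Bigl(D(lJ,lJ+J)\,\deg(\overline Y)\,e^{nJ}\Bigr).
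\]
The factors are bounded, and those with $D(lJ,lJ+J)\le|\Sigma|$ are at most $d^J/2$. Hence $D(k,k+J)>|\Sigma|$ for a set of $k$ of positive upper density.

Fix such a $k$, and put $k'=k+J$ and $j=j_0+J$. Suppose that a fiber divisor of $X_k$ over $c_j$, with valuation $v$, has multiplicity at least two. The pre-images of $c_j$ of depth at most $J$ avoid $\Sigma$. So the equation $f^J(T)=\pi_k$ splits completely over $\CC((\pi_k-c_j))$, and its roots have distinct residues. It follows that $v$ has $D(k,k')$ extensions to $\CC(X_k)(\pi_{k'})$, lying over distinct points of $f^{-J}(c_j)$. One of these points, say $b$, is clear. Extending further and using $(*)$, we obtain a multiple fiber divisor of $X_{k'}$ over $b$.

In the same way, for every $K\ge k'$, the valuation of this divisor has $D(k',K)$ extensions to $\CC(X_{k'})(\pi_K)$, lying over distinct points of $\PP^1$. All their extensions to $\CC(X_K)$ come from multiple fiber divisors. The curve $\Gamma_K$ meets each of these divisors, and $\pi_K|_{\Gamma_K}$ ramifies there.

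If $r\ge1$, Lemma \ref{genus} now gives $D(k',K)\le Ce^K\delta_K\le Ce^{nK}$. If $r=0$, then $\Gamma_K=X_K$, and each of the $D(k',K)$ valuations contributes at least
\[
[\CC(X_K):\CC(X_{k'})(\pi_K)]\ge\delta_K/\delta_{k'}
\]
to the ramification. So $D(k',K)\le Ce^K$ in this case. Both bounds contradict \eqref{D} as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take all the $c_j$ in $U$. Consider any tower, and let $j$ and $k$ be as in Lemma \ref{reduced}. By $(*)$, the points of Lemma \ref{count} map to general points of fiber divisors of $X_k$ over $c_j$. These divisors have multiplicity one, so $\pi_k$ is smooth at those points. Thus the tower is positive, and Proposition \ref{transfer} applies.
\end{proof}

\begin{lemma}\label{surface}
Suppose that $Y$ is a smooth projective curve, that $d>e$, and that $f$ is not PCF. A wandering orbit that meets a curve infinitely often lies in a finite union of curves.
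\end{lemma}

\begin{proof}
In a tower with $r=0$, every point of $X_k$ is a fiber divisor, because $Y$ is projective. So Lemmas \ref{count} and \ref{reduced} show that the tower is positive, whether or not the $c_j$ lie in $U$. DML is trivial for the return maps, which act on a curve. By Proposition \ref{transfer}, the orbit lies on the given curve along an infinite progression.
\end{proof}

\subsection{Split fibers}

In Theorem \ref{main}, the fiber maps may degenerate along the critical orbit. The points of Lemma \ref{count} can then be sent to special points of $X_k$. We prove smoothness at these points by transporting a vector field from $X_0$. We use the fact that local vector fields on a complex variety lift to its normalization \cite{Sei66}, and from there to the functorial resolution \cite[Section 4]{GKK10}.

\begin{proof}[Proof of Theorem \ref{main}]
If $t_0$ is preperiodic, a tail of the orbit is a finite union of orbits of split maps of $Y=C_1\times\cdots\times C_n$, and \cite{Zha26} applies. Otherwise choose an affine $U$ over which each $g_l$ is a morphism of degree $e_l$ on every fiber. After we discard finitely many terms, the orbit is wandering.

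It suffices to treat $F^2$, so we may assume that $e:=1+\max e_l<d$. Embed $C_l$ by a complete linear system $M_l$ of degree greater than twice its genus. This embedding is projectively normal, and $M_l^{\otimes e}\otimes g_l^*M_l^{-1}$ is globally generated on $U\times C_l$. Hence $g_l$ is a finite family of degree at most $e$. So is $g=(g_1,\dots,g_n)$, for the Segre embedding. The return maps satisfy DML by \cite{Zha26}. By Proposition \ref{transfer}, it remains to find a positive tower over each recurrent $V_0$. Write $S_l=\PP^1\times C_l$ and $F_l=(f,g_l)$.

\emph{Step 1: the images of a clear fiber.}
Push the valuation of the divisor $\{c_{-j_0}\}\times C_l$ forward by $F_l^{j_0+j}$, and let $z_{l,j}$ be its center on $S_l$. This center lies over $c_j$, and $F_l(z_{l,j})=z_{l,j+1}$ for $j\ge j_0$. For these $j$, the $z_{l,j}$ are either all generic points of fibers, or all closed points forming a wandering orbit. If they are closed points that are not dense in $S_l$, let $Z_l$ be the one-dimensional part of their closure. Otherwise put $Z_l=\emptyset$. We claim that for large $j$,
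\begin{equation}\label{log}
F_l^*\Omega_{S_l}(\log Z_l)\to\Omega_{S_l}(\log Z_l)\quad\text{is an isomorphism at }z_{l,j}.
\end{equation}
For generic points of fibers this holds because $c_j\notin\Sigma$. A dense orbit meets the critical curve of $F_l$ only finitely often, by Lemma \ref{surface}. In the remaining case $Z_l$ is a union of horizontal curves, mapped into itself. Near a general point of $Z_l$, and with local equations $w$ for $Z_l$, the map has the form $(t,w)\mapsto(f(t),uw^\nu)$, where $u$ is a unit and $\nu\ge1$. So it pulls $dt\wedge dw/w$ back to a generator. This proves \eqref{log}.

\emph{Step 2: the choice of $X_0$ and $j$.}
Call $l$ \emph{free} if $V_0$ dominates $S_l$. In that case every $V_k$ dominates $S_l$. If $l$ is not free, Lemma \ref{surface} shows that the projection of our orbit to $S_l$ lies in a finite union of curves. The images of all the $V_k$ in $S_l$ are then among finitely many horizontal curves.

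Choose $X_0$ so that the union $D$ of the pre-images of the $Z_l$, for free $l$, has simple normal crossings. Fix $j\ge j_0$ so large that the following hold for every $j'\ge j$:
\begin{enumerate}
\item[(a)] \eqref{log} holds at $z_{l,j'}$ for all $l$;
\item[(b)] the finitely many curves just mentioned are \'etale over $c_{j'}$;
\item[(c)] $X_0$ and all strata of $D$ are smooth over $\PP^1$ above $c_{j'}$.
\end{enumerate}
This $j$ does not depend on $k$.

\emph{Step 3: discarding points.}
Fix any $k$. For free $l$, the pull-back of the canonical bundle of $S_l$ maps nontrivially to $\Omega^2_{X_K}$. This map vanishes along every divisor that is contracted to a point of $S_l$. The bundle has degree at least $-C\delta_K$ on $\Gamma_K$. By Lemmas \ref{genus} and \ref{forms}, at most $Ce^K\delta_K$ of the points of Lemma \ref{count} lie on such divisors, and we discard them.

Each remaining point is a general point of a fiber divisor $E$ over $A_K$ that dominates $C_l$ for every free $l$. For $0\le i\le k$, let $\xi_i$ be the generic point of the image of $E$ in $X_i$. It lies over $c_{j+k-i}$. Since $c_{-j_0}$ is clear, the image of $\xi_i$ in $S_l$ is $z_{l,j+k-i}$ for every free $l$. It remains to prove that $\pi_k$ is smooth at $\xi_k$.

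\emph{Step 4: transporting a vector field.}
By (c) there is a vector field $\partial$ near $\xi_0$, tangent to $D$, with $\partial\pi_0=1$. It extends uniquely to a derivation of each $\CC(X_i)$. Let $\cO_i$ be the local ring of $X_i$ at $\xi_i$. We prove the following by induction on $i\le k$:
\begin{itemize}
\item $\partial$ preserves $\cO_i$, and $\partial\pi_i$ is a unit of $\cO_i$;
\item for free $l$, the contraction of $\partial$ with the pull-back of any germ of $\Omega_{S_l}(\log Z_l)$ at $z_{l,j+k-i}$ lies in $\cO_i$.
\end{itemize}
Both statements hold for $i=0$. Assume them for some $i<k$. Let $\cO\supseteq\cO_i$ be the local ring of the graph closure in $V_{i+1}\times X_i$ at the image of $\xi_{i+1}$. Its module of differentials is generated by forms from $X_i$, from $\PP^1$ and from the $C_l$. We check that $\partial$ contracts each of these into $\cO$.

For forms from $X_i$ this is the induction hypothesis. For $\PP^1$, the function $\partial\pi_{i+1}=\partial\pi_i/f'(\pi_{i+1})$ is a unit. If $l$ is not free, the forms from $C_l$ are $\cO$-multiples of $d\pi_{i+1}$ by (b). If $l$ is free, then by (a) the logarithmic forms at $z_{l,j+k-i-1}$ are combinations of pull-backs of logarithmic forms at $z_{l,j+k-i}$. Their contractions lie in $\cO$ by induction.

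Thus $\partial$ preserves $\cO$. It lifts to the normalization and to the functorial resolution, so it preserves $\cO_{i+1}\supseteq\cO$. This completes the induction.

For $i=k$ we have a regular vector field near $\xi_k$ on which $d\pi_k$ does not vanish. So $\pi_k$ is smooth at $\xi_k$, and the tower is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In both settings we have constructed a positive tower over $V$. Apply Proposition \ref{cover}.
\end{proof}

\section{Applications to polynomial maps}

\begin{proof}[Proof of Corollary \ref{three}]
Take $U=\Aff^1$ and $Y=\Aff^2$. The return maps are endomorphisms of $\Aff^2_\CC$, so they satisfy DML by Xie's theorem. This settles the orbits with $t_0$ preperiodic, and Theorem \ref{general} settles the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triangular}]
Let $0\le i<n$, and let $\beta\in\CC^i$ be fixed by the $\ell$-th iterate of $(F_1,\dots,F_i)$. Let $G$ be the restriction of $(F_1,\dots,F_n)^\ell$ to the fiber $\Aff^{n-i}$ over $\beta$. We prove DML for all such $G$ by descending induction on $i$. The case $i=n-1$ is trivial, and the case $i=0$, $\ell=1$ is the corollary.

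For $i<n-1$, the map $G$ is a skew product over a polynomial $\varphi(x_{i+1})$ of degree $d_{i+1}^\ell$. Its fiber maps form a finite family on $\Aff^{n-i-1}$ of degree at most $(\max_{l>i+1}\deg F_l)^\ell$. So the degree condition of Theorem \ref{general} holds. The return maps of $G$ satisfy DML by induction, which also settles the orbits with preperiodic base point.

It remains to check that $\varphi$ is not PCF. Fix a place of $\overline{\mathbb Q}$ above $p_{i+1}$. The coordinates of $\beta$ successively satisfy monic equations with coefficients integral at this place, so they are integral there. Hence $\varphi$ is a composite of maps $x\mapsto x^{d_{i+1}}+b$ with $|b|=|1/p_{i+1}|>1$. Its critical point $0$ therefore has unbounded orbit, and Theorem \ref{general} applies.
\end{proof}

\end{document}
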